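\documentclass[oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathrm{II}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Equality in the sum rule inequalities]{Cases of equality in the sum rule inequalities for eigenvalues on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the universal eigenvalue inequalities of Yang and of Harrell and Stubbe are saturated above the first spectral gap. For a Schr\"odinger operator on a submanifold of a sphere, a single equality in Yang's inequality forces the manifold to be a compact rank one symmetric space and the potential to be constant. On arbitrary properly immersed submanifolds of Euclidean space, equality in the Harrell--Stubbe inequality on a single gap occurs only for these spaces and for the isotropic harmonic oscillator. No symmetry or curvature assumption is made.
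\end{abstract}

\keywords{Sum rules, universal inequalities, selection rules, rank one symmetric spaces, rigidity}
\subjclass{58J50, 35P15, 53C24, 53C35, 53C42}

\maketitle

\section{Introduction and statement of the main results}

Let $\M$ be a connected $d$-dimensional Riemannian manifold without boundary, let $X:\M\to\R^n$ be an isometric immersion, and let $h=\Delta X$ be its mean curvature vector. For $a\in\R^n$ we write $X_a=\langle X,a\rangle$ and $h_a=\langle h,a\rangle$. Given a smooth real function $V$, we consider $H=-\Delta+V$, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ and real orthonormal eigenfunctions $\phi_j$, in one of two situations:
\begin{enumerate}[(a)]
\item $H$ has Dirichlet conditions on a non-empty, relatively compact open set $\Omega\subset\M$;
\item $\Omega=\M$, the immersion is proper, $V$ is bounded below, $H$ has compact resolvent, and the functions $X_a\phi_j$ belong to the domain of $H$.
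\end{enumerate}
If $\Omega=\M$ is compact, both descriptions apply. We set
\begin{align}
P_N(z)&=\sum_{j=1}^N(z-\lambda_j)\Big(z-\lambda_j-\frac1d\int_\Omega\big(4|\nabla\phi_j|^2+|h|^2\phi_j^2\big)\,dv\Big),\label{PN}\\
Q_N(z)&=N(z-\lambda_N)(z-\lambda_{N+1}).
\end{align}
The sum rules of Harrell and Stubbe \cite{HS97,HS11}, applied to submanifolds as in \cite{EHI,Ha}, give
\begin{equation}\label{HS}
P_N(z)\leq Q_N(z),\qquad z\in[\lambda_N,\lambda_{N+1}].
\end{equation}
At the right endpoint this is Yang's inequality \cite{Ya}, in the form found in \cite{CC,EHI}:
\begin{equation}\label{Yang}
P_N(\lambda_{N+1})\leq0.
\end{equation}

In this paper we ask when these inequalities are equalities. For $N=1$ they are inequalities of Reilly type \cite{Re}, and equality is common: it holds for every compact minimal submanifold of a sphere which is immersed by first eigenfunctions (see Appendix \ref{AppB}). For higher eigenvalues two families of examples are known. One is the isotropic harmonic oscillator. The other consists of the compact rank one symmetric spaces (CROSS), among which we count the circle, with their {\it standard embeddings}, given by a multiple of an orthonormal basis of the first eigenspace. Spheres were considered in \cite{EHI}, and Provenzano and Stubbe \cite{PS} proved that $P_N=Q_N$ at every gap of every CROSS. They observed that the identity fails on the square and equilateral tori, and suggested that it is specific to CROSS.

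Our first result shows that a single equality in the weaker inequality \eqref{Yang} already characterizes these spaces, and that homogeneity need not be assumed.

\begin{thm}\label{thm1}
In situation {\rm(a)}, assume that $X(\M)$ is contained in a sphere, and let $\lambda_{N+1}>\lambda_2$. Then $P_N(\lambda_{N+1})=0$ if and only if $\M$ is a CROSS, $X$ is congruent to its standard embedding, $V$ is constant and $H^1_0(\Omega)=H^1(\M)$.
\end{thm}

The last condition says that $\M\setminus\Omega$ has zero capacity. Theorem \ref{thm1} is proved in Section \ref{proof1}. Equality turns the eigenfunctions below $\lambda_{N+1}$ into a solution of an overdetermined first order system with symmetric coefficients. The compatibility conditions of this system force the second fundamental form to be parallel, and products of highest weight vectors then show that the rank is one.

Let us specialize to the setting of \cite{PS}. Here $\M$ is compact and isotropy irreducible, $V=0$, and $0=\Lambda_0<\Lambda_1<\cdots$ are the eigenvalue levels of $\M$, with multiplicities $M_l$. By \cite{Ta} (see also \cite[Theorem 1.1]{PS}) the first eigenspace gives an isometric immersion into a sphere with $|h|^2=d\Lambda_1$. Hence \eqref{PN} becomes
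\begin{equation}\label{PNs}
P_N^s(z)=\sum_{j=1}^N(z-\lambda_j)\Big(z-s-\frac{d+4}{d}\lambda_j\Big)
\end{equation}
with $s=\Lambda_1$, and it depends only on the spectrum and the dimension. Let $R_2(z)=\sum_j(z-\lambda_j)_+^2$.

\begin{cor}\label{cor1}
Let $\Omega=\M$ be a compact isotropy irreducible manifold or, more generally, a compact manifold with an isometric immersion by first eigenfunctions, and let $V=0$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\M$ is a CROSS;
\item $P^{\Lambda_1}_N=Q_N$ for some $N\geq2$ with $\lambda_N<\lambda_{N+1}$;
\item $P^{\Lambda_1}_N(\lambda_{N+1})=0$ for some $N$ with $\lambda_{N+1}>\Lambda_1$;
\item the non-decreasing function $R_2(z)/(z+\frac d4\Lambda_1)^{2+d/2}$ has a critical point $z>\Lambda_1$.
\end{enumerate}
\end{cor}

Thus, in this class, a CROSS is recognized by any one of infinitely many algebraic relations, each involving finitely many eigenvalues. The lowest of them is equality in
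\[
\frac{\Lambda_2}{\Lambda_1}\leq\frac{2(d+2)}{d}\,\frac{M_1}{M_1+1}.
\]
Inequalities between the first two levels of a minimal submanifold, and their relation with CROSS, go back to Ros \cite{Ro}, and we claim no novelty for this lowest case. We know of no earlier characterization of equality at an arbitrary level.

For the stronger identity $P_N=Q_N$ we can drop the assumption that the image lies in a sphere, and also compactness. The two known families turn out to be the only ones.

\begin{thm}\label{thm2}
In situation {\rm(b)}, let $N\geq2$ and $\lambda_N<z<\lambda_{N+1}$. Then $P_N(z)=Q_N(z)$ if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $\M$ is a CROSS, $X$ is congruent to its standard embedding and $V$ is constant;
\item $X$ identifies $\M$ with an affine subspace and $V(x)=\omega^2|x-x_0|^2+c$, with $x_0\in\M$, $\omega>0$, $c\in\R$.
\end{enumerate}
In these cases $P_N=Q_N$ at every gap.
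\end{thm}

The proof is contained in Section \ref{proof2}. We show that the span of the first $N$ eigenfunctions is preserved by a transitive Lie algebra of first order operators. Such hidden symmetries are familiar from quasi-exactly solvable problems \cite{Tu}, and the gradings that we use are those of Kobayashi and Nagano \cite{KN}.

Theorem \ref{thm2} has an intrinsic version. By Nash's theorem, every compact Riemannian manifold has a finite invariant
\[
s(\M)=\frac1d\,\inf_X\,\max_\M|\Delta X|^2,
\]
where the infimum is over all isometric immersions into Euclidean spaces; compare \cite{CC}. For the manifolds of Corollary \ref{cor1} it equals $\Lambda_1$, by \eqref{Yang} with $N=1$.

\begin{cor}\label{cor2}
Let $\M$ be any compact connected Riemannian manifold, let $\lambda_j$ be its Laplace eigenvalues and let $s=s(\M)$. Let $N\geq2$ and $\lambda_N<z<\lambda_{N+1}$. Then $P_N^s(z)\leq Q_N(z)$, with equality if and only if $\M$ is a CROSS.
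\end{cor}

We point out two limitations. We do not know whether the assumption that the image lies in a sphere can be removed from Theorem \ref{thm1}. Moreover, $s(\M)$ is not known to be a spectral invariant, so our results do not decide whether a CROSS is determined by its spectrum among all Riemannian manifolds.

\section{Proof of Theorem \ref{thm1}}\label{proof1}

We identify tangent vectors with their images under $dX$, and we split $a\in\R^n$ into its tangential and normal parts, $a=a^\top+a^\perp$. Thus $\nabla X_a=a^\top$. The second fundamental form $\II$ and the shape operators $S_b$ are defined by
\[
\partial_wv=\nabla_wv+\II(v,w),\qquad \partial_wb=-S_bw+\nabla^\perp_wb
\]
for tangent fields $v,w$ and a normal field $b$.

\subsection{The sum rule and the selection rules}
We recall the proof of \eqref{HS}, since we need the remainder. Let $X_{jk}=\int_\Omega X\phi_j\phi_k\,dv\in\R^n$. In both situations (a) and (b), $X_a\phi_j$ is in the domain of $H$ and
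\begin{equation}\label{comm}
(\lambda_j-H)(X_a\phi_j)=2\langle a,\nabla\phi_j\rangle+h_a\phi_j.
\end{equation}
We sum over an orthonormal basis of vectors $a$. An integration by parts and Parseval's identity give
\begin{equation}\label{moments}
\sum_k(\lambda_k-\lambda_j)|X_{jk}|^2=d,\qquad
\sum_k(\lambda_k-\lambda_j)^2|X_{jk}|^2=\int_\Omega\big(4|\nabla\phi_j|^2+|h|^2\phi_j^2\big)\,dv.
\end{equation}
In situation (b) the integration by parts is legitimate because $\M$ is complete and the field $X_a\phi_j^2\nabla X_a$ is integrable together with its divergence. We insert \eqref{moments} in $P_N$ and $Q_N$. The terms with $k\leq N$ cancel by antisymmetry, and we obtain
\begin{multline}\label{remainder}
d\,\big(Q_N(z)-P_N(z)\big)\\
=\sum_{j\leq N<k}\Big[(z-\lambda_j)(\lambda_k-z)-(z-\lambda_N)(\lambda_{N+1}-z)\Big](\lambda_k-\lambda_j)|X_{jk}|^2.
\end{multline}
For $z\in[\lambda_N,\lambda_{N+1}]$ every term is non-negative. Therefore $P_N(\lambda_{N+1})=0$ if and only if
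\begin{equation}\label{S1}
X_{jk}=0\quad\text{whenever }\lambda_j<\lambda_{N+1}<\lambda_k.
\end{equation}
Likewise, $P_N(z)=Q_N(z)$ at one point of a gap $(\lambda_N,\lambda_{N+1})$, and then identically, if and only if
\begin{equation}\label{S2}
X_{jk}=0\quad\text{for }j\leq N<k,\text{ unless }\lambda_j=\lambda_N\text{ and }\lambda_k=\lambda_{N+1}.
\end{equation}
The link between equality and such selection rules was noticed in \cite{PS}.

On a CROSS with its standard embedding, the eigenspaces of $\Lambda_0,\dots,\Lambda_l$ span the polynomials of degree at most $l$ in $X$. For the isotropic oscillator the same is true after division by $\phi_1$. In both cases \eqref{S1} and \eqref{S2} hold at every level. This proves the sufficiency of the conditions in Theorems \ref{thm1} and \ref{thm2}.

\subsection{A first order system}
From now on we assume \eqref{S1} and we put $z=\lambda_{N+1}>\lambda_1$. Decreasing $N$ if necessary, we may suppose that $\lambda_N<z$. We introduce an $\R^N$-valued function and constant symmetric $N\times N$ matrices:
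\[
\Psi=\big(\sqrt{z-\lambda_j}\,\phi_j\big)_{j\leq N},\qquad B=\operatorname{diag}(z-\lambda_j),\qquad
(J_a)_{jk}=\sqrt{(z-\lambda_j)(z-\lambda_k)}\,\langle X_{jk},a\rangle.
\]
Let $L_a=J_a-X_aB$. This matrix function is symmetric and linear in $a$. We write $\Psi_v=d\Psi(v)$ and $\Psi_{v,w}=\nabla^2\Psi(v,w)$.

By \eqref{S1}, for $j\leq N$ we have $(z-H)(X_a\phi_j)=\sum_{k\leq N}(z-\lambda_k)\langle X_{jk},a\rangle\phi_k$. Together with \eqref{comm} this gives $L_a\Psi=2\Psi_{a^\top}+h_a\Psi$ in $\Omega$, that is,
\begin{equation}\label{system}
L_v\Psi=2\Psi_v\quad\text{for tangent }v,\qquad L_b\Psi=h_b\Psi\quad\text{for normal }b.
\end{equation}
The eigenvalue equations read
\begin{equation}\label{eigen}
\Delta\Psi=(B+V-z)\Psi.
\end{equation}

\begin{lem}\label{closed}
In situation {\rm(a)}, $\M$ is compact, $H^1_0(\Omega)=H^1(\M)$, and $\Psi$ is smooth and nowhere zero on $\M$.
\end{lem}

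\begin{proof}
We extend $\Psi$ by zero to an element of $H^1(\M)$. The first equation in \eqref{system} holds almost everywhere on $\M$ and has smooth coefficients, so $\Psi$ has a smooth representative. Along any path this equation is a linear ordinary differential equation. Hence $\Psi$ has no zeros.

It follows that $\Omega$ is dense, so $\M$ is compact. Every smooth function $f$ can be written as $\langle f\Psi/|\Psi|^2,\Psi\rangle$, and so it belongs to $H^1_0(\Omega)$.
\end{proof}

The lemma holds for every immersion. In particular, Yang's inequality is strict on bounded open subsets of $\R^d$ whenever $\lambda_{N+1}>\lambda_1$; see \cite{As} for a discussion of strictness. We may now take $\Omega=\M$, so that $\lambda_1$ is simple and $\phi_1>0$.

\subsection{The second fundamental form is parallel}
We now use the remaining hypotheses of Theorem \ref{thm1}: $N\geq2$ and, after a translation, $|X|$ is constant. Then $X$ is a parallel normal field, $S_X=-\mathrm{Id}$ and $\langle h,X\rangle=-d$. We set
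\begin{gather*}
\sigma=|\Psi|^2,\qquad\theta=\langle B\Psi,\Psi\rangle,\qquad\beta(u)=\langle B\Psi,\Psi_u\rangle,\\
\tau(u,v)=\langle\Psi_u,\Psi_v\rangle,\qquad C(v,w,u)=\langle\Psi_{v,w},\Psi_u\rangle.
\end{gather*}

\begin{lem}\label{parallel}
The potential $V$ is constant, $\nabla\II=0$, and all eigenvalues of $S_h$ are smaller than $z-V$.
\end{lem}

\begin{proof}
If $a$ is an $\R^n$-valued function, then $\partial_w(L_a)=L_{\partial_wa}-\langle a,w\rangle B$. Differentiating the two equations \eqref{system} in the direction $w$, we get
\begin{align}
L_v\Psi_w&=2\Psi_{v,w}+\langle v,w\rangle B\Psi-\langle S_hv,w\rangle\Psi,\label{d1}\\
(L_b-h_b)\Psi_w&=2\Psi_{S_bw}+\langle\nabla^\perp_wh,b\rangle\Psi.\label{d2}
\end{align}
We take the scalar product of \eqref{d2} with $\Psi$. The matrix $L_b-h_b$ is symmetric and annihilates $\Psi$, so
\[
0=d\sigma(S_bw)+\sigma\langle\nabla_w^\perp h,b\rangle.
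\]
For $b=X$ the last term vanishes, and we find that $\sigma$ is constant. The same identity for general $b$ then gives $\nabla^\perp h=0$. In particular $\langle\Psi,\Psi_u\rangle=0$, and \eqref{d2} becomes
\begin{equation}\label{d3}
(L_b-h_b)\Psi_v=2\Psi_{S_bv}.
\end{equation}

We differentiate \eqref{d3} in the direction $w$, at a point where $\nabla v=0$ and $\nabla^\perp b=0$:
\[
-L_{S_bw}\Psi_v+(L_b-h_b)\Psi_{v,w}=2\Psi_{S_bv,w}+2\Psi_{(\nabla_wS)_bv}.
\]
We take the scalar product with $\Psi_u$. In the first term we use \eqref{d1}, and in the second we use the symmetry of $L_b$ and \eqref{d3}. This gives
\begin{multline}\label{key}
2\tau\big((\nabla_wS)_bv,u\big)\\
=2C(v,w,S_bu)-2C(S_bv,w,u)-2C(v,S_bw,u)-\langle S_bv,w\rangle\beta(u).
\end{multline}
For $b=X$ the left-hand side is zero, and we are left with
\[
2C(v,w,u)+\langle v,w\rangle\beta(u)=0.
\]
By \eqref{eigen}, the trace of $C$ in its first two arguments is $\beta$. Hence $(2+d)\beta=0$, and so $\beta=0$ and $C=0$. This means that $\theta$ is constant and $\tau$ is parallel. Since
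\[
0=\tfrac12\Delta\sigma=\tr\tau+\theta+(V-z)\sigma,
\]
the potential is constant.

We claim that $\tau$ is positive definite. Otherwise $\ker d\Psi=\ker\tau$ is a non-trivial parallel distribution. If $v$ is a local unit section of it, then $\Psi_v=\Psi_{v,v}=0$, and \eqref{d1} shows that $\Psi$ is an eigenvector of $B$ at every point. Since $\phi_1>0$ and $\lambda_1<\lambda_2$, this forces $\phi_2\equiv0$, which is absurd.

Now \eqref{key} gives $\nabla S=0$, that is, $\nabla\II=0$. Finally, we take the scalar product of \eqref{d1} with $\Psi$. Using \eqref{system} and $\langle\Psi_{v,w},\Psi\rangle=-\tau(v,w)$, we find
\[
4\tau(v,w)=\theta\langle v,w\rangle-\sigma\langle S_hv,w\rangle.
\]
Hence $S_h<\theta/\sigma\leq z-\lambda_1=z-V$.
\end{proof}

\subsection{The rank is one}
We normalize $V=0$ and move the barycenter of $X$ to the origin. By Lemma \ref{parallel}, $X$ covers a compact symmetric submanifold $\overline\M$. We use the notation and the results of Appendix \ref{AppA}. For each dominant weight $\nu$ there is an eigenfunction $Y_\nu$ on $\overline\M$, which we lift to $\M$, with eigenvalue
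\[
c(\nu)=|\nu|^2+2\langle\rho,\nu\rangle,
\]
and $Y_\nu Y_{\nu'}=Y_{\nu+\nu'}$. The non-zero weights of $X$ form a set $\mathcal E=\{\pm\epsilon_1,\dots,\pm\epsilon_r\}$, invariant under the Weyl group, where $r$ is the rank and the $\epsilon_j$ are orthogonal. If $\alpha$ is a positive root, $s_\alpha$ is the corresponding reflection and $\langle\nu,\alpha\rangle<0$, then
\begin{equation}\label{reflect}
c(s_\alpha\nu)>c(\nu).
\end{equation}

Let $\mu$ maximize $c$ on $\mathcal E$. It is dominant by \eqref{reflect}, so by Lemma \ref{flat} the function $Y_\mu$ is a complex linear combination of the $X_a$. Therefore \eqref{S1} implies, for every dominant weight $\nu$,
\begin{equation}\label{nojump}
c(\nu)<z\quad\Longrightarrow\quad c(\nu+\mu)\leq z.
\end{equation}
Moreover $c(\mu)<z$. Indeed, some non-constant $X_a$ satisfies $h_a=-c(\mu)X_a$. Taking gradients and using $\nabla^\perp h=0$, we get $S_ha^\top=c(\mu)a^\top$, and Lemma \ref{parallel} applies. Let $m\geq1$ be the largest integer with $c(m\mu)<z$. By \eqref{nojump},
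\[
c\big((m+1)\mu\big)=z.
\]

Suppose that $r\geq2$, and let $\delta$ maximize $c$ on $\mathcal E\setminus\{\pm\mu\}$. Since $c(\delta)+c(-\delta)>0$, we have $0<c(\delta)\leq c(\mu)$.

The weight $\mu+\delta$ is dominant. To see this, let $\alpha$ be a positive root with $\langle\delta,\alpha\rangle<0$. By \eqref{reflect}, $s_\alpha\delta=\pm\mu$, and the sign is $+$ because $\langle s_\alpha\delta,\alpha\rangle>0$. Hence $\langle\mu+\delta,\alpha\rangle=0$.

It follows that $\nu=m\mu+\delta$ is a dominant weight. Since $\delta\perp\mu$,
\[
c(\nu)=c(m\mu)+c(\delta)\leq c(m\mu)+c(\mu)<c\big((m+1)\mu\big)=z,
\]
while $c(\nu+\mu)=z+c(\delta)>z$. This contradicts \eqref{nojump}.

Therefore $r=1$, and by Lemma \ref{flat} $\overline\M$ is a CROSS with its standard embedding. If the covering $\M\to\overline\M$ were not trivial, $\M$ would be a sphere or a circle, and the $X_a$ would span the spherical harmonics of some degree $p\geq2$. Let $l$ be the largest degree with $\Lambda_l<z$. The product of $(x_1+ix_2)^p$ and $(x_1+ix_2)^l$ has eigenvalue $\Lambda_{l+p}>\Lambda_{l+1}\geq z$, which contradicts \eqref{S1}. This concludes the proof of Theorem \ref{thm1}.\qed

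\begin{proof}[Proof of Corollary \ref{cor1}]
An isometric immersion with $\Delta X=-\Lambda_1X$ has $X$ normal to $\M$. Hence $|X|^2=d/\Lambda_1$, $|h|^2=d\Lambda_1$ and $P_N=P_N^{\Lambda_1}$. We have seen that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem \ref{thm1}.

On $[\lambda_N,\lambda_{N+1}]$ the derivative of the function in (iv) is
\[
-\frac d2\,P_N(z)\Big(z+\frac d4\Lambda_1\Big)^{-3-d/2}.
\]
By \eqref{HS} it can vanish only at eigenvalues, so (iii) and (iv) are equivalent.
\end{proof}

\begin{rem}
The system \eqref{system} also settles the case of equality in \eqref{Yang} for $\M=\R^d$, $d\geq2$, in situation (b). We apply $\Delta-V+z$ to $2\Psi_a=L_a\Psi$ and use \eqref{eigen}. This gives
\[
2(\partial_aV)\Psi=(L_aB-2BL_a)\Psi.
\]
Since $\Psi$ has no zeros, $2\partial_aV(x)$ is an eigenvalue of a matrix which depends only on $\langle a,x\rangle$. Hence $\partial_aV$ is constant on the hyperplanes orthogonal to $a$, for every $a$. The Hessian of $V$ is then a constant multiple of the identity, and $H$ is an isotropic oscillator.
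\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{proof2}

We assume \eqref{S2} with $N\geq2$, and we set
\[
E=\operatorname{span}\{\phi_1,\dots,\phi_N\},\qquad\gamma=\lambda_{N+1}-\lambda_N.
\]
We first construct a Lie algebra acting on $E$. We then treat compact and non-compact manifolds separately.

\subsection{A Lie algebra of first order operators}
For $a\in\R^n$ let
\[
A_a=\langle\nabla X_a,\nabla\,\cdot\,\rangle+\tfrac12(h_a+\gamma X_a).
\]
By \eqref{comm}, $2A_a\phi_j=(\lambda_j+\gamma-H)(X_a\phi_j)$. By \eqref{S2} this function belongs to $E$ for $j\leq N$, so $A_aE\subset E$. If $e_1,\dots,e_n$ is an orthonormal basis of $\R^n$, a direct computation gives
\begin{equation}\label{D}
D:=H+\sum_{i=1}^nA_{e_i}^2=\gamma\langle X^\top,\nabla\,\cdot\,\rangle+V+\tfrac12(\gamma d-|h|^2)+\tfrac14|h+\gamma X|^2.
\end{equation}
Thus $D$ is another first order operator which preserves $E$.

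Let $\hat\g$ be the Lie algebra of all differential operators of order at most one, with smooth real coefficients, which preserve $E$. Since $\lambda_1<\lambda_N$, the space $E$ contains $\phi_1>0$ and all the $X_a\phi_1$. Hence $\hat\g$ acts faithfully on $E$ and has finite dimension. A continuous function $F$ with $FE\subset E$ satisfies a polynomial equation with constant coefficients. Therefore
\begin{equation}\label{const}
FE\subset E\quad\Longrightarrow\quad F\text{ is constant}.
\end{equation}
So $\g=\hat\g/\R$ is a finite dimensional Lie algebra of vector fields. It contains the fields $\nabla X_a$, which span every tangent space, and by \eqref{D} it contains the fields
\[
\xi_p=\tfrac12\nabla|X-p|^2=X^\top-\nabla X_p,\qquad p\in\R^n.
\]

Fix $x\in\M$. For $k\geq-1$ let $\g^{(k)}$ consist of the fields in $\g$ which vanish to order at least $k+1$ at $x$. The intersection of the $\g^{(k)}$ is an ideal. Its zero set contains $x$ and is invariant under the local flows of $\g$, so this ideal is zero.

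The quotient $\g^{(k)}/\g^{(k+1)}$ is a space of homogeneous polynomial fields of degree $k+1$ on $T_x\M$. A field which vanishes at $x$ acts on it through its linear part. The field $\xi_{X(x)}$ vanishes at $x$ with linear part $\mathrm{Id}$, so it acts on this quotient as multiplication by $k$. Consequently
\begin{equation}\label{grading}
\g=\bigoplus_{k\geq-1}\g_k,\qquad \g_k=\ker(\ad\xi_{X(x)}-k),\qquad\g^{(k)}=\bigoplus_{l\geq k}\g_l,
\end{equation}
and $\g_{-1}\cong T_x\M$. The characteristic polynomial of $\ad\xi_{X(x)}$ is continuous in $x$ and has integer roots, so it does not depend on $x$.

\subsection{Compact manifolds}\label{compact}
Let $\M$ be compact. We first show that $\g$ is semisimple. Let $\mathfrak r$ be the radical of $\hat\g$. The ideal $[\hat\g,\mathfrak r]$ annihilates every simple finite dimensional module \cite[Ch.~I, \S5.3]{Bo}, so it acts on $E$ by nilpotent operators.

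Let $u_1,\dots,u_q$ be a basis of a simple submodule of $E$. Invariance under the $A_a$ gives a linear system for $(u_i)$ along any path. Hence $\varrho=(\sum u_i^2)^{1/2}$ is everywhere positive. Let $A\in[\hat\g,\mathfrak r]$ have vector field part $\eta$. From $Au_i=0$ we get $A\varrho=0$, and so $Au=\varrho\,\eta(u/\varrho)$ for all $u$. For $u\in E$ the function $u/\varrho$ is therefore a polynomial along each integral curve of $\eta$. Being bounded, it is constant there. Thus $AE=0$ and $A=0$.

It follows that $\mathfrak r$ is central. The vector field part of an element of $\mathfrak r$ commutes with $\xi_{X(x)}$, so by \eqref{grading} it vanishes at $x$, for every $x$. Hence $\mathfrak r=\R$ and $\g$ is semisimple.

The Killing form $\kappa$ of $\g$ puts $\g_k$ and $\g_{-k}$ in duality, so $\g=\g_{-1}\oplus\g_0\oplus\g_1$. We claim that
\begin{equation}\label{killing}
\kappa(\eta,\xi_{X(x)})=2\dv\eta(x)\qquad\text{for all }\eta\in\g,\ x\in\M.
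\end{equation}
Suppose first that $\eta(x)=0$, and let $\eta_0$ be the component of $\eta$ in $\g_0$. On $\g_{-1}$ the operator $\ad\eta_0$ is minus the linear part of $\eta$, and on $\g_1$ it has the opposite trace. Thus
\[
\kappa(\eta,\xi_{X(x)})=\tr(\ad\eta_0|_{\g_1})-\tr(\ad\eta_0|_{\g_{-1}})=2\dv\eta(x).
\]
In particular $\kappa(\xi_{X(x)},\xi_{X(x)})=2d$ for all $x$. Differentiating this in the direction $a\in T_x\M$, we get $\kappa(\nabla X_a,\xi_{X(x)})=0$. Also $\dv\nabla X_a(x)=h_a(x)=0$. These fields $\nabla X_a$ span a complement of $\g^{(0)}$, and \eqref{killing} follows.

We integrate \eqref{killing} over $\M$. Since $\xi_p$ is affine in $p$, we get $\kappa(\eta,\xi_{p_0})=0$ for all $\eta$, where $p_0$ is the barycenter of $X$. Hence $\xi_{p_0}=0$, which means that $X(\M)$ lies in a sphere centered at $p_0$. Since \eqref{S2} implies \eqref{S1}, Theorem \ref{thm1} gives alternative (i).

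\subsection{Non-compact manifolds}
Let $\M$ be non-compact, so that $X$ is unbounded.

\begin{lem}\label{split}
If $|X(x_j)|\to\infty$ and $X(x_j)/|X(x_j)|\to a$, then $a$ is tangent to $\M$ at every point.
\end{lem}

\begin{proof}
For each $p$ the function $|X-p|^2$ attains its minimum. There $\xi_p$ vanishes and has a symmetric linear part. The filtration at that point shows that $\ad\xi_p$ has real eigenvalues. Hence $q(p)=\tr(\ad\xi_p)^2$ is a non-negative polynomial of degree at most two, and so it is convex. It is constant on $X(\M)$, hence bounded on the closed convex hull of $X(\M)$.

Fix $x\in\M$. This hull contains the ray $p_t=X(x)+ta$, $t\geq0$, so the eigenvalues of $\ad\xi_{p_t}$ are bounded for $t\geq0$. The coefficients of its characteristic polynomial are polynomials in $t$, so they are constant. Therefore $\ad\xi_{p_t}$ has integer eigenvalues.

For small $t$, the implicit function theorem gives a zero $x_t$ of $\xi_{p_t}$ near $x$. The vector $b_t=p_t-X(x_t)=ta^\perp+O(t^2)$ is normal at $x_t$, and the linear part of $\xi_{p_t}$ there is $\mathrm{Id}-S_{b_t}$. Up to sign, its eigenvalues are eigenvalues of $\ad\xi_{p_t}$. Hence $S_{b_t}=0$ for small $t$, and $S_{a^\perp}=0$ at $x$. Since $x$ is arbitrary, the field $\nabla X_a$ is parallel.

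Now let $b\in\R^n$ and $F=\langle\nabla X_a,\nabla X_b\rangle=\langle a^\top,b\rangle$. Then $[\nabla X_a,\nabla X_b]=\nabla F$, and
\[
[A_a,A_b]=\langle\nabla F,\nabla\,\cdot\,\rangle+\tfrac12\Delta F.
\]
It follows that $(\lambda_j+\Delta-V)(F\phi_j)\in E$ for $j\leq N$. The function $F$ is bounded and $-\Delta+V$ is essentially self-adjoint on $C_c^\infty(\M)$, so $F\phi_j$ is in the domain of $H$. Since $\lambda_j-H$ is injective on $E^\perp$, we get $F\phi_j\in E$. By \eqref{const}, $F$ is constant.

Thus $a^\top$ and $a^\perp$ are constant vectors of $\R^n$, and $\langle X,a^\perp\rangle$ is constant. Evaluating at $x_j$ and dividing by $|X(x_j)|$, we find $|a^\perp|^2=0$.
\end{proof}

Let $U\neq\{0\}$ be the space of vectors which are everywhere tangent to $\M$. The flows of the corresponding parallel fields give an isometric splitting
\[
\M=U\times\M',\qquad X(t,y)=t+X'(y),\qquad X':\M'\to U^\perp.
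\]
By Lemma \ref{split}, $X'$ is bounded, so $\M'$ is compact. For $a\in U$ we have $A_a=\partial_a+\frac\gamma2\langle a,t\rangle$, and \eqref{D} gives
\[
[A_a,D]-\gamma A_a=\partial_aV-\tfrac{\gamma^2}2\langle a,t\rangle.
\]
By \eqref{const} this function is constant. Hence $V=\frac{\gamma^2}4|t-t_0|^2+V'(y)$. Thus $H$ is the sum of an isotropic oscillator on $U$ with level spacing $\gamma$ and of an operator $H'$ on $\M'$. If $\M'$ is a point, we have alternative (ii).

Suppose that $\dim\M'\geq1$. We shift both summands so that their lowest eigenvalues are zero, and we denote by $\lambda_j'$, $\phi'_j$ the eigenvalues and eigenfunctions of $H'$. The numbers $\lambda_j'+l\gamma$, $l\geq0$, avoid the open interval $(\lambda_N,\lambda_N+\gamma)$. Hence $\lambda_N=m\gamma$ with an integer $m\geq1$, and every $\lambda_j'<(m+1)\gamma$ is a multiple of $\gamma$.

If $\lambda_j'\in\{0,\gamma\}$, we multiply $\phi_j'$ by an oscillator state of energy $m\gamma-\lambda_j'$ and apply \eqref{S2}. This gives
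\[
X'_{jk}=0\quad\text{whenever }\lambda'_k>\lambda_j'+\gamma.
\]
By the first identity in \eqref{moments}, the three lowest levels of $H'$ are then $0$, $\gamma$ and $2\gamma$. Moreover $H'$ satisfies \eqref{S2} at the gap $(\gamma,2\gamma)$. By Subsection \ref{compact}, $\M'$ is a CROSS and $V'$ is constant. But on a CROSS $\Lambda_2=c(2\mu)>2c(\mu)=2\Lambda_1$. This contradiction concludes the proof of Theorem \ref{thm2}.\qed

\subsection{Proof of Corollary \ref{cor2}}
We choose isometric immersions $X^m$ with barycenter zero and $\max|\Delta X^m|^2\to ds$, and we regard them as maps into $\ell^2$. The corresponding polynomials \eqref{PN}, denoted by $P_{N,m}$, satisfy
\[
0\leq Q_N(z)-P_{N,m}(z)\leq Q_N(z)-P_N^s(z)+o(1).
\]
This proves the inequality. For a CROSS we have $s=\Lambda_1$, and equality holds.

Conversely, assume equality. Then the right-hand side of \eqref{remainder} for $X^m$ tends to zero. For $j=1$ the bracket in \eqref{remainder} is at least $\lambda_N(\lambda_{N+1}-z)>0$, and $\phi_1$ is constant. Hence the component of $X^m$ orthogonal to $E$ tends to zero in $H^1$. The component in $E$ is bounded and takes values in a subspace of dimension at most $N$, which we may rotate into $\R^N$.

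A subsequence of $X^m$ therefore converges in $H^1$ to a smooth map $X:\M\to\R^N$. This map is an isometric immersion and satisfies \eqref{S2}. By Theorem \ref{thm2}, $\M$ is a CROSS.\qed

\appendix

\section{Symmetric submanifolds}\label{AppA}

We collect here the classical results used in Section \ref{proof1}.

Let $X:\M\to\R^n$ be an isometric immersion of a compact connected manifold with $\nabla\II=0$. By the theorems of Ferus and Str\"ubing \cite{Fe,St}, $X$ is a Riemannian covering of an embedded submanifold $\overline\M$ which is invariant under the reflections in its affine normal spaces. In particular $\overline\M=G/K$ is a compact symmetric space, where $G$ is a compact connected group of Euclidean motions. If the barycenter is the origin, $G$ acts linearly.

Let $o$ be the base point, let $T$ be a maximal flat torus through $o$, and let $\mathfrak t=T_oT$ have dimension $r$. We call $\nu\in\mathfrak t^*$ a {\it weight} if $e^{i\nu}$ is well defined on $T$. We fix a system of positive restricted roots and let $\rho$ be their half sum, counted with multiplicities. Then $\langle\rho,\alpha\rangle>0$ for each positive root $\alpha$. A weight is {\it dominant} if $\langle\nu,\alpha\rangle\geq0$ for all such $\alpha$.

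The Cartan--Helgason theorem (see \cite[Ch.~V, \S4]{He}, \cite[Ch.~II]{Tk}) states that $L^2(\overline\M;\mathbb C)$ is the sum of pairwise inequivalent irreducible modules $W_\nu$, one for each dominant weight. They have the following properties:
\begin{itemize}
\item $-\Delta$ acts on $W_\nu$ as multiplication by $|\nu|^2+2\langle\rho,\nu\rangle$;
\item the highest weight vector $Y_\nu\in W_\nu$ can be normalized to equal $e^{i\nu}$ on $T$, and then $Y_\nu Y_{\nu'}=Y_{\nu+\nu'}$;
\item on $T$, each element of $W_\nu$ is a combination of the $e^{i\nu'}$ with $\nu'$ in the convex hull of the Weyl orbit of $\nu$.
\end{itemize}

Since $T$ is an orbit of a torus of orthogonal maps, on $T$ we can write
\[
X=x_0+\sum_{\mu\in\mathcal E}e^{i\mu}x_\mu.
\]
Here $\mathcal E=-\mathcal E$ is a finite set of non-zero weights, invariant under the Weyl group, and the vectors $x_\mu\in\mathbb C^n\setminus\{0\}$ are mutually orthogonal. The next lemma is known (see \cite{Lo}); we include a short proof.

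\begin{lem}\label{flat}
We have $\mathcal E=\{\pm\epsilon_1,\dots,\pm\epsilon_r\}$, where the $\epsilon_j$ form an orthogonal basis of $\mathfrak t^*$. If $\mu\in\mathcal E$ is dominant, then $Y_\mu$ is a complex linear combination of the $X_a$. If $r=1$, then $\overline\M$ is a CROSS with its standard embedding.
\end{lem}

\begin{proof}
For $v\in\mathfrak t$ the third derivative of $X$ along the geodesic with velocity $v$ is $-S_{\II(v,v)}v$. The vector $S_{\II(v,v)}v$ is the gradient at $v$ of the $K$-invariant function $\frac14|\II(v,v)|^2$. Hence it is normal to the $K$-orbit of $v$. For regular $v$ this normal space is $\mathfrak t$, so by continuity $S_{\II(v,v)}v\in\mathfrak t$ for all $v\in\mathfrak t$.

We compare the coefficients of the $x_\mu$ and polarize. For $u,v,w\in\mathfrak t$ we find $y\in\mathfrak t$ such that
\[
\mu(u)\mu(v)\mu(w)=\mu(y)\qquad\text{for all }\mu\in\mathcal E.
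\]
So the functions $\mu\mapsto\mu(v)$ on $\mathcal E$ form a space which is closed under triple products. We choose $v$ such that the numbers $\mu(v)$ are distinct and non-zero, and take odd powers. It follows that this space contains all odd functions on $\mathcal E$. Hence $\mathcal E$ has at most $2r$ elements.

On the other hand $|v|^2=\sum_\mu|x_\mu|^2\mu(v)^2$, because $X$ is isometric. Thus $\mathcal E$ consists of exactly $r$ pairs $\pm\epsilon_j$, and the $\sqrt2\,|x_{\epsilon_j}|\,\epsilon_j$ form an orthonormal basis.

The complex span of the $X_a$ is $G$-invariant, so it is a sum of modules $W_\nu$ with $\nu\neq0$. Restricting $Y_\nu$ to $T$ shows that each such $\nu$ belongs to $\mathcal E$. A given $\mu\in\mathcal E$ lies in the convex hull of the Weyl orbit of one of these $\nu$. Since $\mu$ is an extreme point of the convex hull of $\mathcal E$, it lies in the orbit itself. If $\mu$ is dominant, then $\mu=\nu$.

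If $r=1$, then $\overline\M$ is a CROSS, and $\epsilon_1$ generates the weights because $\overline\M$ is embedded. Hence the $X_a$ span the first eigenspace. The kernel $\langle X(x),X(y)\rangle$ is $G$-invariant and symmetric, so it is a multiple of the zonal function of that eigenspace. This identifies $X$ with the standard embedding.
\end{proof}

\section{The first gap}\label{AppB}

We explain why the first gap must be excluded. In situation (b), for $N=1$, condition \eqref{S2} says that the components of $(X-p)\phi_1$, with $p=X_{11}$, belong to the eigenspace of $\lambda_2$. With $\gamma=\lambda_2-\lambda_1$, identity \eqref{comm} turns this into
\[
2\nabla\log\phi_1+h=-\gamma(X-p).
\]
Separating normal and tangential parts, we get
\[
h=-\gamma(X-p)^\perp,\qquad\phi_1=Ce^{-\gamma|X-p|^2/4}.
\]
So equality at the first gap means that $X$ is a self-shrinker of the mean curvature flow whose Gaussian is the ground state, with parameter equal to the first gap.

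In particular, equality holds for $V=0$ on every manifold considered in Corollary \ref{cor1}, including the square and equilateral tori. By that corollary, the failure at the second gap which is computed for these two tori in \cite[Appendix B]{PS} persists at all their higher gaps.

\end{document}
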